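\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\ra}{\rightarrow}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\la}{\mathrm{la}}
\DeclareMathOperator{\Hom}{Hom}
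\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Universality of the Derived Jacquet-Emerton Module Functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of a $p$-adic reductive group $G$. Lee extended the Jacquet-Emerton module functor to a $\delta$-functor $H^{\star}J_P$ on admissible locally analytic $G$-representations, and left open whether it is universal. We prove that it is effaceable, hence universal, on the whole admissible category when the derived group is $SL_2$ or $PGL_2$ over $\qp$. For every group of semisimple rank one, we prove effaceability on strongly admissible representations under a finiteness condition on the action of the centre.
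\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G=\mathbb{G}(\qp)$ with $\mathbb{G}$ connected reductive over $\qp$, and let $P=MN$ be a parabolic subgroup. The main theorem of \cite{Lee} is that Emerton's functor $J_P$ \cite{Jacquet1} is the degree zero part of a $\delta$-functor
\[
 H^{\star}J_P:\Rep_{\mathrm{ad}}(G)\ra \Rep_{\mathrm{es}}(M)
\]
from admissible to essentially admissible locally analytic representations. To deserve the name of derived functor, $H^\star J_P$ should be universal. This is stated as a hope in \cite[\S1]{Lee} and as an open question in \cite[\S6]{Lee}. We settle it for $SL_2(\qp)$, the group of all the computations in \cite{Lee}, and for $GL_2(\qp)$.

\begin{theorem}\label{thm:main}
Suppose that the derived group of $\mathbb{G}$ is $SL_2$ or $PGL_2$, and that $P$ is a Borel subgroup. Every $V\in\Rep_{\mathrm{ad}}(G)$ has a closed embedding into some $W\in \Rep_{\mathrm{ad}}(G)$ such that $H^iJ_P(V)\ra H^iJ_P(W)$ is zero for all $i>0$. Consequently $H^\star J_P$ is a universal $\delta$-functor on $\Rep_{\mathrm{ad}}(G)$.
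\end{theorem}

Nothing is assumed about $V$ beyond admissibility. In particular, for these groups the functors denoted $R^jJ_P$ in \cite[\S6]{Lee} exist and equal $H^jJ_P$.

Our second result covers more groups, such as $GL_2(F)$, $GL_2(D)$ and $U(2,1)$, but fewer representations. Fix a discrete, cocompact, torsion-free subgroup $\Lambda$ of the centre of $G$. Call a representation \emph{$\Lambda$-finite} if $K[\Lambda]$ acts through a finite dimensional quotient, $K$ being the coefficient field. This holds if the centre is compact or acts by a character.

\begin{theorem}\label{thm:rankone}
Suppose that $\mathbb{G}$ has semisimple $\qp$-rank one. Every $\Lambda$-finite strongly admissible representation has a closed embedding into a $\Lambda$-finite strongly admissible $W$ with $H^iJ_P(W)=0$ for all $i>0$. Moreover:
\begin{enumerate}
\item $H^\star J_P$ is universal on the exact category of $\Lambda$-finite $V\in\Rep_{\mathrm{ad}}(G)$ whose dual has a resolution by finite free modules over the distribution algebra of a compact open subgroup;
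\item $\Pi\mapsto H^\star J_P(\Pi^{\la})$ is universal on the abelian category of $\Lambda$-finite admissible Banach representations.
\end{enumerate}
\end{theorem}

We do not decide the question in higher rank, nor for arbitrary admissible representations of the remaining rank one groups.

Derived Jacquet functors also appear in work of Fu \cite{Fu} and McDonald \cite{McDonald} on eigenvarieties. The injective resolutions used there are representations of a compact open subgroup only, so they do not give effacements in $\Rep_{\mathrm{ad}}(G)$. The closest earlier result is due to Emerton and Pa\v{s}k\=unas \cite{EP}, who proved that the derived ordinary parts of smooth $p$-power torsion representations of $GL_2(F)$ are effaceable. Following \cite{BP, Pas}, they glue injective representations along an amalgam. Theorem \ref{thm:rankone} is an adaptation of that idea.

This method cannot give Theorem \ref{thm:main}, since the dual of an admissible representation need not be finitely generated. For instance, a sum of irreducible smooth representations of growing depth, with rapidly growing multiplicities, embeds in no $C^{\la}(H,K)^r$ with $H$ compact open. Instead we enlarge $V$ by families of principal series, in three steps. First we show that the support of $H^1J_P(V)$ is finite over weight space, so that the families it parametrizes are admissible. Next we show that, away from certain integral weights, each generalized eigenvector in $H^1J_P(V)$ comes from an extension by a principal series. Finally we spread these extensions over the support, treat the excluded weights by tensoring with algebraic representations, and pass to a limit.

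Several ingredients have precedents. The first step is in the spirit of Kashiwara's equivalence for coadmissible modules \cite{AW}, and uses the simplicity of principal series modules as in \cite{ST_GL2}. The second uses the rank one case of the resolution of Kohlhaase and Schraen \cite{KS}, and a pairing of distributions familiar from $p$-adic adjoint $L$-functions (see \cite{BBL}). It compares a Verma module with a dual Verma module, as do the adjunction formulas of \cite{Jacquet2, Breuil} and the duality of \cite{SW}. Completions of these modules behave badly at Liouville weights (see \cite[\S1]{SW}); we avoid this by comparing only finite dimensional spectral subspaces. When $V$ is itself a principal series, extensions of the kind we need were studied by Colmez \cite{Colmez} and, in families, by Gaisin and Rodrigues Jacinto \cite{GR}.

\textit{The arrangement of the paper.} Section \ref{sec:prelim} describes $H^1J_P$ in terms of Banach distribution algebras. Sections \ref{sec:finite}, \ref{sec:ext} and \ref{sec:universal} carry out the three steps above. Section \ref{sec:rankone}, which is independent of them, proves Theorem \ref{thm:rankone}.

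\textit{Notation and conventions.} Coefficients lie in a finite extension $K$ of $\qp$, and $D(H)$ is the algebra of locally analytic distributions on a group $H$. A \emph{coadmissible module} is a left $D(G)$-module that is coadmissible for a compact open subgroup. By \cite[Thm.~6.3]{ST_dist}, $V\mapsto V'_b$ is an anti-equivalence from $\Rep_{\mathrm{ad}}(G)$ to the category of coadmissible modules, and we mostly work with the latter. The symbols $\Hom$, $\Ext$ and $\Tor$ refer to abstract modules unless stated otherwise.

\section{Preliminaries and Distribution Algebras}\label{sec:prelim}

Until the last paragraph of Section \ref{sec:universal}, we take $G=SL_2(\qp)\times Z$, where $Z$ is the group of points of a torus. Write $Z=Z_0\times\Lambda$ with $Z_0$ compact and $\Lambda$ free abelian. Let $P=TN$ and $\overline{P}=T\overline{N}$ be the upper and lower triangular Borel subgroups, and put
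\[
t=\begin{pmatrix}p&0\\0&p^{-1}\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\bar\gamma=\begin{pmatrix}1&0\\p&1\end{pmatrix},\qquad q=p^2 .
\]
Then $T=T_0\times\Lambda\times t^{\Z}$ with $T_0$ compact. Let $N_0=\gamma^{\zp}$, $\overline{N}_0=\bar\gamma^{\zp}$, $I_0=\overline{N}_0T_0N_0$ and $I=I_0\times\Lambda$. Let $I'=I\cap tIt^{-1}$ and $I''=t^{-1}I't$. The elements $\gamma^i$ (resp. $\bar\gamma^i$) with $0\le i<q$ are coset representatives for $I'$ (resp. $I''$) in $I$.

Let $e,h,f$ be the standard basis of $\fsl$, and let $\fc=h^2+2h+4fe=h^2-2h+4ef$. Let $\mu$ be the character of $T$ given by the upper left entry, and $L_a$ the irreducible algebraic representation of $SL_2$ of highest weight $\mu^a$. Let $\cZ$ be the central subalgebra of $D(G)$ generated by $\fc$ and a finitely generated dense subgroup of $Z$.

\subsection{Banach completions}
The facts recalled here follow from \cite[\S\S3--5]{ST_dist}. Let $H$ be the product of the principal congruence subgroup of level $p^2$ and a torsion-free open pro-$p$ subgroup of $Z_0$. It is uniform and normal in $I_0$. Choose an ordered basis $(h_i)$ adapted to its Iwahori decomposition. For $n\geq 1$, give $D(H)$ the norm for which the monomials $\prod(h_i-1)^{\alpha_i}$ are orthogonal of norm $p^{-|\alpha|/p^n}$, and let $D_n$ be the corresponding completion of $D(I_0)$. It is Noetherian, and flat over $D_{n+1}$ and $D(I_0)$.

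Let $B_n$, $A_n$, $B_n^+$ be the closures in $D_n$ of the group algebras of $\overline{N}_0$, $T_0$, $N_0$. Multiplication gives
\[
B_n\hot A_n\hot B_n^+\cong D_n\cong B_n^+\hot A_n\hot B_n .
\]
The $\cW_n=\operatorname{Sp}A_n$ are affinoid subgroups exhausting weight space $\cW=\widehat{T}_0$. They contain $\mu$ and are stable under the Weyl group. We write $\lambda$ for $h$ regarded as a function on $\cW$ or $\widehat T$.

The algebra $B_n$ is the ring of functions on a closed disc with coordinate $\bar\gamma-1$. On this disc $f=p^{-1}\log\bar\gamma$ is \'etale and has finitely many zeros, so $\partial=d/df$ is a nowhere vanishing derivation. An element of $B_n$ is determined by its moments, since these give its Taylor expansion in $f$ at $\bar\gamma=1$. The map $b\mapsto t^{-1}bt$, which sends $\bar\gamma$ to $\bar\gamma^q$, embeds $B_n$ in $B_{n+2}$, and
\begin{equation}\label{eq:frob}
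B_{n+2}=\bigoplus_{0\le i<q}(t^{-1}B_nt)\bar\gamma^i .
\end{equation}
In particular it is a compact endomorphism of $B_n$. The same remarks apply to $B_n^+$, $e$ and $b\mapsto tbt^{-1}$.

Put $R=D(I)$ and $R_n=D_n[\Lambda]$. For an $R$-module $X$, put $X_n=R_n\otimes_RX$. If $X$ is coadmissible, then $X_n$ is finitely generated over $D_n$, $X=\varprojlim X_n$ and $\varprojlim^1X_n=0$. By flatness and the five lemma, an extension of coadmissible modules is coadmissible.

For $L=L_a$, the diagonal map extends continuously to $D_n\ra D_n\otimes\End(L)$, because each $h_i$ acts trivially modulo $p^2$ on a lattice in $L$. So the adjoint functors $-\otimes L$ and $-\otimes L^*$ preserve $R_n$-modules, and hence $(X\otimes L)_n=X_n\otimes L$. Writing $X^{\fsl}$ as the kernel of $X\ra X\otimes\fsl^*$, we also get $(X^{\fsl})_n=X_n^{\fsl}$.

\subsection{Hecke action}
Consider the $(A_n[\Lambda],R_n)$-bimodule
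\[
\cV_n=R_n/(\gamma-1)R_n=(A_n\hot B_n)[\Lambda].
\]
It is flat over $A_n[\Lambda]$. The algebra $\cZ$ acts on it through $A_n[\Lambda]$, with $\fc\mapsto\lambda(\lambda-2)$. Note that an ideal of finite codimension in $\cZ$ generates one of finite codimension in $A_n[\Lambda]$. Define an $A_n[\Lambda]$-linear operator $v\mapsto v\cdot t$ on $\cV_n$ by $b\mapsto t^{-1}bt$ on $B_n$. Then $(vd)\cdot t=(v\cdot t)(t^{-1}dt)$ for $d\in D(I')$, as one checks on Dirac distributions.

Let $X$ be coadmissible, and let $Q_\bullet\ra X$ be a resolution by free $D(G)$-modules. The complex $\cK_n=\cV_n\otimes_RQ_\bullet$ carries the operator
\[
\Psi(v\otimes x)=\sum_{0\le i<q}(v\gamma^i)\cdot t\otimes t^{-1}\gamma^{-i}x ,
\]
which is transfer from $I$ to $I'$ followed by conjugation. Thus $\cK_n$ is a complex of modules over the commutative Noetherian ring $S_n=A_n[\Lambda][\Psi]$. Put $E_n(X)=H_1(\cK_n)$, and write $\rho:E_m(X)\ra E_n(X)$ for the transition maps.

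\begin{lemma}\label{lem:hecke}
We have $H_0(\cK_n)=X_n/(\gamma-1)X_n$, $E_n(X)=X_n^{N_0}$, and $H_i(\cK_n)=0$ for $i>1$. An element $s\in T_0\Lambda$ acts on $E_n(X)$ by $x\mapsto\mu(s)^2sx$. There is $n'>n$, independent of $X$, such that $t^{-1}$ induces a map $X_{n'}\ra X_n$ and $\Psi\rho(x)=t^{-1}x$ for $x\in E_{n'}(X)$.
\end{lemma}
\begin{proof}
The complex $(Q_\bullet)_n$ is a free resolution of $X_n$ on which $\gamma-1$ is injective. So $\cK_n$ is quasi-isomorphic to $[\gamma-1:X_n\ra X_n]$. The formula for $s$ follows from $s(\gamma-1)=(\gamma^{\mu(s)^2}-1)s$.

Choose $n'$ so that conjugation by $t^{-1}$ extends to a map from the closure of $D(I'\cap I_0)$ in $D_{n'}$ to $D_n$. Since $H\subseteq I'$, this defines $t^{-1}:Q_{n'}\ra Q_n$ for every $D(G)$-module $Q$. Let $\sigma=\sum_{0\le i<q}\gamma^i$. The map $\Psi\rho:\cK_{n'}\ra\cK_n$ is induced by $t^{-1}\sigma$: this is clear on $v\otimes x$ when $v$ is a Dirac distribution, and both sides are continuous in $v$. Now use $t^{-1}\sigma(\gamma-1)=(\gamma-1)t^{-1}$.
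\end{proof}

Exhaust $\widehat T$ by increasing affinoids $\Omega_n$, where $\Omega_n$ is the product of $\cW_n$ and a closed polyannulus, and put $\cO_n=\cO(\Omega_n)$. An $\cO_n$-module is an $S_m$-module for $m\geq n$, with $\Psi$ acting as $t^{-1}$.

Let $X=V'_b$. The construction of \cite[\S3]{Lee} starts from the $N_0$-homology of a system of completions of $X$ which is cofinal with ours, and its Hecke operator is $\Psi$ up to a normalizing constant. So $H^iJ_P=0$ for $i\geq2$. By \cite[\S4.1]{Lee}, the dual of $H^1J_P(V)$ is the space of sections of a coherent sheaf $\cF(X)$ on $\widehat T$. We use the contragredient action of $T$, twisted so as to remove the normalizing constant. In \cite[\S3.4]{Lee} this dual is expressed as the projective limit of the finite slope parts at each level. In terms of maps to a finitely generated $\cO_n$-module $Y$, this says that, naturally in $X$ and $Y$,
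\begin{equation}\label{eq:F}
\Hom_{\cO_n}(\cF(X)(\Omega_n),Y)=\varinjlim_m\Hom^{\mathrm{cont}}_{S_m}(E_m(X),Y).
\end{equation}
Continuity will be automatic by Lemma \ref{lem:fg}. We need nothing else about $\cF$.

Let $E_n^\circ(X)$ be the $S_n$-submodule $A_n\,\rho(E_{n'}(X))$ of $E_n(X)$.

\begin{lemma}\label{lem:translate}
There are natural $S_n$-linear maps
\[
j:E_n^\circ(X)\otimes\mu^a\ra E_n^\circ(X\otimes L_a),\qquad
\tau:E_n^\circ(X)\otimes\mu^{-1}\ra E_n^\circ(X\otimes L_1)
\]
such that $j$ is injective and $\ker\tau\subseteq E_n(X^{\fsl})\otimes\mu^{-1}$.
\end{lemma}
\begin{proof}
Let $v_+,v_-$ be the standard basis of $L_1$. For $x\in X_n^{N_0}$, put $j(x)=x\otimes v_+^a$ and $\tau(x)=hx\otimes v_--fx\otimes v_+$. We have $ex=0$, so $\gamma hx=hx$ and $\gamma fx=fx+hx$. Hence $\tau(x)$ is $N_0$-invariant. Both maps are defined at every level and commute with $T$ up to the stated twist. By Lemma \ref{lem:hecke} they are $S_n$-linear on $E_n^\circ$. The claims on kernels are clear.
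\end{proof}

\section{Finiteness Properties of \texorpdfstring{$H^1J_P$}{H1JP}}\label{sec:finite}

In this section we prove that the support of $\cF(X)$ is finite over $\cW$. Throughout, $X$ is a coadmissible module.

\subsection{Invariants at a fixed level}

\begin{lemma}\label{lem:fg}
The $A_n$-module $E_n(X)$ is finitely generated. For every ideal $\fm\subseteq\cZ$ there is $c$ such that $E_n(X)\cap\fm^{k+c}X_n\subseteq\fm^kE_n(X)$ for all $k$.
\end{lemma}
\begin{proof}
Let $X^\flat\subseteq X_n$ be the $D_n$-submodule generated by $X_n^{N_0}$. It is a quotient of a finite power of
\[
\cU_n=D_n/D_n(\gamma-1)=B_n\hot A_n,
\]
on which $\fc$ acts as $\lambda(\lambda+2)\in A_n$. Let $A'\subseteq A_n$ be the closed subalgebra generated by $\lambda(\lambda+2)$ and $Z_0$. A nonconstant function on a closed disc is a finite map onto a closed disc, so $A'$ is affinoid and $A_n$ is finite over $A'$. Submodules of $\cU_n^r$ are closed, hence stable under $\mathcal B=B_n\hot A'$. Thus $X^\flat$ is a finitely generated $\mathcal B$-module. On it $[h,b]=-2f\partial b$ for $b\in\mathcal B$.

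We claim that $\bigcap_if^iX^\flat=0$. This submodule is $h$-stable, so its annihilator $\mathfrak a\subseteq\mathcal B$ is stable under $f\partial$. By Krull's theorem, $\mathfrak a+f\mathcal B=\mathcal B$. Let $\kappa$ be the residue field of a maximal ideal of $A'$, and let $g$ generate the image of $\mathfrak a$ in the principal ideal domain $B_n\otimes\kappa$. Then $g$ does not vanish where $f=0$. It does not vanish elsewhere either, since there $f\partial$ would lower its order of vanishing. Hence $\mathfrak a=\mathcal B$, which proves the claim.

Put $\mathrm{gr}^i=f^iX^\flat/f^{i+1}X^\flat$. These are finitely generated $A'$-modules, since $B_n/fB_n$ is finite dimensional. The surjections $f:\mathrm{gr}^i\ra \mathrm{gr}^{i+1}$ are therefore eventually bijective, and $\fc$ has only finitely many eigenvalues on all the $\mathrm{gr}^i$ together. Now $\fc$ acts on $\mathrm{gr}^i$ as $(h+2i)(h+2i+2)$, and on $X_n^{N_0}$ as $h(h+2)$. So for $i\geq1$, on the image of $X_n^{N_0}\cap f^iX^\flat$ in $\mathrm{gr}^i$, we have $h=-i-1$ and $\fc=i^2-1$. This image must vanish for all large $i$. With the claim, we obtain for some $i$ an $A'[\Lambda]$-linear injection
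\begin{equation}\label{eq:inj}
X_n^{N_0}\hookrightarrow X^\flat/f^iX^\flat
\end{equation}
into a finitely generated $A'$-module. This proves the first assertion.

The Artin-Rees lemma holds for centrally generated ideals of Noetherian rings \cite[\S4.2]{MR}. For the second assertion, apply it to $X^\flat\subseteq X_n$ and then to \eqref{eq:inj}.
\end{proof}

Let $Y$ be a finite dimensional $S_n$-module supported at a maximal ideal $\fM$. To \emph{enlarge} $Y$ is to embed it in another such module. The injective hull of $Y$ is a union of enlargements. So if $E$ is finitely generated, then after enlarging $Y$ a given map from a submodule of $E$ extends to $E$, and a given class in $\Ext^i_{S_n}(E,Y)$, $i>0$, vanishes.

\begin{corollary}\label{cor:AR}
\begin{enumerate}
\item Let $Y$ be as above, $\fm$ the preimage of $\fM$ in $\cZ$, and $\ell:E_n(X)\ra Y$ an $S_n$-linear map. After enlarging $Y$, the map $\ell$ factors through $E_n(\overline X)$, where $\overline X=X/\fm^kX$ for some $k$. All the $E_m(\overline X)$ are finite dimensional.
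\item The map $j$ induces a natural injection $\cF(X)\otimes\mu^a\ra\cF(X\otimes L_a)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The kernel of $E_n(X)\ra E_n(\overline X)$ is $E_n(X)\cap\fm^kX_n$. By Lemma \ref{lem:fg} it is killed by $\ell$ for large $k$, and we extend $\ell$ from the image. The module $E_m(\overline X)$ is finitely generated and killed by $\fm^k$, hence finite dimensional.

(2) Formula \eqref{eq:F} remains true with $E_m^\circ$ in place of $E_m$, which defines the map. By Lemma \ref{lem:translate}, every map from its source to a module of finite length extends to its target after an enlargement. So the kernel has zero stalks.
\end{proof}

\subsection{Invertibility of the Hecke operator}

\begin{lemma}\label{lem:eigen}
Let $\eta$ be a maximal ideal of $A_n[\Lambda]$. For $m\geq n$, let $E_m[\eta]\subseteq E_m(X)$ be the subspace killed by the corresponding maximal ideal of $A_m[\Lambda]$.
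\begin{enumerate}
\item There is an injection $\Psi':E_n[\eta]\ra E_{n+2}[\eta]$ with $\rho\Psi'=\Psi$ and $\Psi'\rho=\Psi$.
\item If $\lambda(\eta)\notin\Z_{\geq2}$, then $\Psi$ is injective on $E_n[\eta]$.
\end{enumerate}
\end{lemma}
\begin{proof}
After extending $K$ we may assume that $\eta$ is a $K$-valued character.

(1) Put $\cV_m^\eta=\eta\otimes_{A_m[\Lambda]}\cV_m\cong B_m$. The ring $A_m[\Lambda]$ is regular at $\eta$, say of dimension $d$, and $\cK_m$ is a complex of flat modules with homology in degrees $0$ and $1$. Therefore
\[
H_{d+1}(\cV_m^\eta\otimes_RQ_\bullet)=\Tor_d^{A_m[\Lambda]}(\eta,E_m(X))\cong E_m[\eta],
\]
compatibly with $\rho$ and $\Psi$. The operator $v\mapsto v\cdot t$ maps $\cV_n^\eta$ into $\cV^\eta_{n+2}$. So the formula defining $\Psi$ gives a map $\Psi':\cV_n^\eta\otimes_RQ_\bullet\ra\cV_{n+2}^\eta\otimes_RQ_\bullet$ satisfying the two identities. By \eqref{eq:frob}, $\cV_{n+2}^\eta=(\cV_n^\eta\cdot t)\otimes_{D(I'')}R$. Hence $v\cdot t\otimes x\mapsto v\otimes tx$ is a well defined map in the other direction. Its composite with $\Psi'$ is multiplication by $q$, so $\Psi'$ is injective on homology.

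(2) By (1) it suffices to prove that $\rho(x)\neq0$ for nonzero $x\in E_{n+2}[\eta]$. In $X_{n+2}$, the vector $x$ has $T_0$-character $\eta\mu^{-2}\in\cW_n$, of derivative $\nu=\lambda(\eta)-2\notin\Z_{\geq0}$. So it defines a nonzero map
\[
\cU_{n+2}\otimes_{A_{n+2}}\eta\mu^{-2}=B_{n+2}\ra X_{n+2}.
\]
On the source, $h$ acts as $\nu-2f\partial$ and $e$ as $\nu\partial-f\partial^2$. A nonzero proper submodule is an ideal whose generator has a zero of some order $k\geq1$. Stability under $h$ forces $f=0$ at that point, and stability under $e$ then forces $k(\nu-k+1)=0$. This is impossible, so the source is simple and the map is injective. By flatness its base change $B_n\ra X_n$ is injective, and it sends $1$ to $\rho(x)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $\fsl$ kills $X$, then $\Psi$ is nilpotent on $E_n(X)_{\fM}$ for every maximal ideal $\fM\ni\Psi$ of $S_n$.
\end{lemma}
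\begin{proof}
The support of $E_n(X)$ is finite over $\cW_n$, hence affinoid. If an irreducible component meets $\{\Psi=0\}$ without lying in it, then $\Psi$ takes arbitrarily small nonzero values on it. So it suffices to bound from below the absolute values of the nonzero values $b$ of $\Psi$ on the support.

The representation $V=X'_b$ is smooth for $SL_2(\qp)$. Since the logarithm has finitely many zeros on a closed disc, all simple, some principal congruence subgroup of $SL_2(\zp)$ acts trivially on $X_n$. Let $J$ be its product with $N_0$. Let $u=e_Jte_J$, where $e_J$ denotes averaging; on $V^J$ it equals $e_{N_0}t$. The dual of $V^J$ is a coadmissible $D(Z_0)$-module, on which $u$ acts linearly. Over the image of $\cW_n$ in $\widehat Z_0$, it therefore satisfies a monic equation. So the eigenvalues of $u$ on $\pi_\zeta^J$ are bounded uniformly for $\zeta$ in this affinoid group, where $\pi_\zeta=(V\otimes\overline K)^{Z_0=\zeta}$ is an admissible smooth representation of $SL_2(\qp)$.

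A point of the support with $\Psi=b$ gives a nonzero eigenfunctional $\ell$ on $X_n^{N_0}$. By Lemma \ref{lem:hecke}, $\ell\circ e_{N_0}$ is an eigenvector of $u$ in some $\pi_\zeta^J$, with eigenvalue $b$. The nonzero eigenvalues of $u$ on $\pi_\zeta^J$ are the eigenvalues of $t$ on the $(T\cap J)$-invariants of the Jacquet module \cite[\S4.1]{Casselman}. Hence $\pi_\zeta$ shares a constituent with the normalized principal series of a character $\psi$ with $\psi(t)=pb$. Unless $pb\in\{\pm1,p^{\pm1}\}$, that principal series is irreducible. Its normalized Jacquet module also contains $\psi^{-1}$, so $p^{-2}b^{-1}$ is an eigenvalue of $u$ on $\pi_\zeta^J$ as well. This bounds $|b|$ from below.
\end{proof}

\begin{proposition}\label{prop:finite}
The support of $\cF(X)$ is finite over $\cW$.
\end{proposition}
\begin{proof}
We first show that $\Psi$ is nilpotent on $E_n^\circ(X)_\fM$ for every $X$ and every maximal ideal $\fM\ni\Psi$. Suppose $\lambda(\fM)\notin\Z_{\geq2}$. Then $E_n(X)_\fM=0$. Indeed, otherwise Corollary \ref{cor:AR}(1) gives $\overline X$ with $E_n(\overline X)_\fM$ nonzero and finite dimensional, and a nonzero vector killed by $\fM$ contradicts Lemma \ref{lem:eigen}(2). For $\lambda(\fM)\in\Z_{\geq2}$ we use induction on $\lambda(\fM)$. The map $\tau$ of Lemma \ref{lem:translate} lowers $\lambda$ by one, and Lemma \ref{lem:smooth} applies to its kernel.

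It follows that $\Psi$ is invertible on $E_n^\circ(X)$ modulo its $\Psi$-power torsion. So $E_n^\circ(X)[\Psi^{-1}]$ is finitely generated over $A_n$. It remains to show that every $\chi\in\supp\cF(X)$ lying over $\cW_n$ belongs to the support of $E_n^\circ(X)$.

By \eqref{eq:F} and Corollary \ref{cor:AR}(1), there are $m\geq n'$, with $m\equiv n\bmod 2$, and $\overline X$ such that $E_m(X)\ra E_m(\overline X)_\chi$ is nonzero. Since $\Psi$ does not vanish at $\chi$, Lemma \ref{lem:eigen}(1) shows that $\rho:E_m(\overline X)_\chi\ra E_n(\overline X)_\chi$ is injective on the socle, hence injective. The composite $E_m(X)\ra E_n(\overline X)_\chi$ is thus nonzero, and it factors through $E_n^\circ(X)$.
\end{proof}

\section{Extensions by Principal Series}\label{sec:ext}

Let $Y$ be a coherent sheaf on $\widehat T$ whose support is finite over $\cW$, identified with its space of sections. It is coadmissible over $D(T_0)$. So $\Ind_{\overline P}^GY'_b$ is admissible \cite[Prop.~2.1.2]{Jacquet2}, and we denote its dual by $\cI(Y)$. In this section we relate $\Ext^1_{D(G)}(X,\cI(Y))$ to maps from $\cF(X)$ to $Y$.

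\subsection{A resolution}
By a \emph{$t$-module} we mean an $R$-module $\cL$ with a linear operator $t$ such that $t(dl)=(tdt^{-1})\,t(l)$ for $d\in D(I'')$. For every $D(G)$-module $Q$, the space $\Hom_R(Q,\cL)$ then carries the operator
\[
(U\phi)(x)=\sum_{0\le i<q}\gamma^i\,t\,\phi(t^{-1}\gamma^{-i}x).
\]
Let $C(X,\cL)$ be the mapping fibre of $U-1$ on $\Hom_R(Q_\bullet,\cL)$. It is exact in $\cL$ and commutes with products.

The elements of $\cI(Y)$ are $Y$-valued distributions on $G/\overline P=\mathbb{P}^1(\qp)$. Those supported on the ball $\mathbf b=I\overline P/\overline P\cong N_0$ form the $t$-module $\cM(Y)=D(N_0)\hot Y$. The next lemma is a dual form of the resolution in \cite[\S2]{KS}.

\begin{lemma}\label{lem:KS}
There are isomorphisms $\Ext^i_{D(G)}(X,\cI(Y))\cong H^iC(X,\cM(Y))$, natural in $X$.
\end{lemma}
\begin{proof}
The stabilizer of $\mathbf b$ is $I$. So $\Hom_R(D(G),\cM(Y))$ is the space of families $(\xi_{\mathbf a})$ indexed by the balls $\mathbf a=g\mathbf b$, with $\xi_{\mathbf a}\in\cI(Y)$ supported on $\mathbf a$. The ball $g\mathbf b$ is the disjoint union of its \emph{children} $g\gamma^it\mathbf b$. Under Frobenius reciprocity, $U-1$ is induced by the endomorphism
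\[
(\Delta\xi)_{\mathbf a}=\sum_{\mathbf a'\text{ child of }\mathbf a}\xi_{\mathbf a'}-\xi_{\mathbf a}.
\]
By Shapiro's lemma, it suffices to show that $\Delta$ is surjective and that restriction identifies $\cI(Y)$ with its kernel.

Our balls correspond to the edges of the Bruhat-Tits tree, oriented from vertices of one type to vertices of the other. Fix a vertex $o$ of the first type. The edges pointing away from $o$ form $p+1$ rooted trees under the child relation, and the roots partition $\mathbb P^1(\qp)$. A child of an edge pointing towards $o$ either points away from $o$ or is closer to $o$. Given $\xi'$, the equation $\Delta\xi=\xi'$ therefore has a unique solution with prescribed values at the roots. On outward edges it is found by restricting $\xi_{\mathbf a}+\xi'_{\mathbf a}$ to the children of $\mathbf a$, and on inward edges by induction on the distance to $o$. Both claims follow.
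\end{proof}

\subsection{Variation in families}
Now let $Y$ be a finitely generated $\cO_n$-module. For $m\geq n$, define the $R_m$-module
\[
\cM_m(Y)=\bigl(D_m/D_m(\bar\gamma-1)\bigr)\hot_{A_m}Y=B_m^+\hot Y.
\]
It is a $t$-module via $t(b\otimes y)=tbt^{-1}\otimes ty$. Since $t$ kills $\cM_m(Y)/\cM_{m+1}(Y)$, the group
\[
\cH(X,Y)=H^1C(X,\cM_m(Y))
\]
does not depend on $m\geq n$.

Choose a resolution of $X_m$ by finite free modules $R_m^{r_i}$, and homotopy equivalences with $(Q_\bullet)_m$. For every $t$-module $\cL$ whose $R$-action comes from an $R_m$-action, $\Hom_R(Q_\bullet,\cL)$ is then homotopy equivalent to $\cL^{r_\bullet}$. The operator $U$ is carried to a chain map $\widetilde U$, and $C(X,\cL)$ to the fibre of $\widetilde U-1$, naturally in $\cL$. In each degree, $\widetilde U$ is a matrix, independent of $\cL$, whose entries are finite sums of operators $a\circ t\circ b$ with $a,b\in R_m$. In the same way, $\Psi$ is carried to an operator $\widetilde\Psi$ on $\cV_m^{r_\bullet}$, given by the same matrices acting on the right.

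\begin{lemma}\label{lem:family}
\begin{enumerate}
\item There are a finitely generated $\cO_n$-module $Y^u$ and a class $c^u\in\cH(X,Y^u)$ such that, for every finitely generated $\cO_n$-module $Y$, every class in $\cH(X,Y)$ is the image of $c^u$ under some map $Y^u\ra Y$.
\item If $Y$ is a coherent sheaf on $\widehat T$ with support finite over $\cW$, then the image of $\Ext^1_{D(G)}(X,\cI(Y))$ generates the $\cO_n$-module $\cH(X,Y(\Omega_n))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\widetilde U$ on $(B_n^+)^{r_i}\hot\cO_n$ is $\cO_n$-linear and compact, because $t$ is. So we can write $(B_n^+)^{r_i}=E\oplus E'$, with $E$ finite dimensional, in such a way that the $(E',E')$-block of $\widetilde U$ has norm less than one. That block of $\widetilde U-1$ is invertible. Eliminating it, we see that the fibre of $\widetilde U-1$ on $\cM_n(Y)^{r_i}$ is homotopy equivalent to a complex $E\otimes Y\ra E\otimes Y$. This is natural in $Y$ and compatible with restriction to smaller affinoids.

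(1) Discarding the terms with $i>2$ does not change $H^1$. Hence $\cH(X,Y)=H^1(C\otimes_{\cO_n}Y)$ for a bounded complex $C$ of flat $\cO_n$-modules, whose cohomology is finitely generated by the above. By \cite[\S5]{Mumford} we may replace $C$ by a bounded complex of finite projective modules. Take $Y^u=\operatorname{coker}((C^2)^\vee\ra(C^1)^\vee)$, which represents the functor of $1$-cocycles.

(2) Put $Y_m=Y(\Omega_m)$. By the first paragraph and the flatness of $\cO_{m+1}\ra\cO_m$, the modules $\cH(X,Y_m)$ form a coherent sheaf on the quasi-Stein space $\widehat T$. It is generated by its global sections \cite[\S3]{ST_dist}. We have $\cM(Y)=\varprojlim\cM_m(Y_m)$, and $\varprojlim^1$ vanishes because the transition maps have dense image. Since $C(X,-)$ is exact and commutes with products, $H^1C(X,\cM(Y))\ra\varprojlim\cH(X,Y_m)$ is surjective. Now apply Lemma \ref{lem:KS}.
\end{proof}

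\subsection{Comparison with the Jacquet-Emerton module}
For a finitely generated $\cO_n$-module $Y$ and $m\geq n$, let $\cN_m(Y)=\Hom_{A_m[\Lambda]}(\cV_m,Y)$. This is a $t$-module via $(tl)(v)=t\,l(v\cdot t)$. We have
\begin{equation}\label{eq:shapiro}
\Hom_R(Q_\bullet,\cN_m(Y))=\Hom_{A_m[\Lambda]}(\cK_m,Y),\qquad U\ell=t\circ\ell\circ\Psi .
\end{equation}
The total mass $\epsilon:\cM_m(Y)\ra Y$ is $N_0$-invariant and commutes with $A_m[\Lambda]$ and $t$. It therefore gives a map of $t$-modules
\[
\iota:\cM_m(Y)\ra\cN_m(Y),\qquad\iota(\xi)(v)=\epsilon(v\xi).
\]
Applying $\iota$, restricting to $H_1(\cK_m)$ and using \eqref{eq:F}, we obtain an $\cO_n$-linear map
\[
\Theta:\cH(X,Y)\ra\Hom_{\cO_n}(\cF(X)(\Omega_n),Y).
\]
It is independent of $m$, and natural in $X$ and $Y$.

We shall use Riesz theory in the following form \cite{Serre}. Let $u$ be a compact operator on a Banach space, and $g$ a polynomial with $g(0)\neq0$. Then the space is the direct sum of a finite dimensional subspace on which $g(u)$ is nilpotent and a subspace on which $g(u)$ is invertible. Such a decomposition is respected by all maps commuting with $u$.

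\begin{proposition}\label{prop:point}
Let $\chi\in\Omega_n$ satisfy $\lambda(\chi)\notin\Z_{\leq0}$, and let $Y$ be a finite dimensional $\cO_n$-module supported at $\chi$. Every $\cO_n$-linear map $\ell:\cF(X)(\Omega_n)\ra Y$ lies in the image of $\Theta$ after enlarging $Y$.
\end{proposition}
\begin{proof}
Represent $\ell$ by a map $E_m(X)\ra Y$. By Corollary \ref{cor:AR}(1) and naturality, we may assume that an ideal of finite codimension in $\cZ$ kills $X$.

We first show that $\iota$ induces a quasi-isomorphism $C(X,\cM_m(Y))\ra C(X,\cN_m(Y))$. The space $\cN_m(Y)$ is the algebraic dual of the Banach space $Y^*\otimes_{A_m[\Lambda]}\cV_m=Y^*\otimes B_m$. So $\iota$ amounts to a pairing of this space with $B_m^+\otimes Y$. For $a\in\zp$ and $b\in p\zp$,
\[
\epsilon\left(\begin{pmatrix}1&0\\b&1\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}\otimes y\right)=\begin{pmatrix}(1+ab)^{-1}&0\\0&1+ab\end{pmatrix}y ,
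\]
which equals $\sum_k\binom{-\lambda}{k}a^kb^ky$ when $ab$ is small. Differentiating at $b=0$ or at $a=0$, and using the density of Dirac distributions, we find
\[
\epsilon(f^k\xi)=k!\binom{-\lambda}{k}\int a^k\,d\xi,\qquad
\epsilon(\beta e^k\otimes y)=k!\binom{-\lambda}{k}\Bigl(\int b^k\,d\beta\Bigr)y
\]
for $\xi\in B_m^+\otimes Y$ and $\beta\in B_m$. By hypothesis, every $\binom{-\lambda}{k}$ is invertible on $Y$. Since $\xi$ and $\beta$ are determined by their moments, the pairing has no kernel on either side.

In degree $i$, the operator $\widetilde U$ on $\cM_m(Y)^{r_i}$ is compact. On $\cN_m(Y)^{r_i}$ it is the transpose of a compact operator on $(Y^*\otimes B_m)^{r_i}$, and these two compact operators are adjoint under the pairing. Apply Riesz theory to both, with $g(u)=u-1$. Each finite dimensional summand is orthogonal to the invertible summand on the other side. So the two finite dimensional summands are perfectly paired. Hence $\iota$ is bijective on the kernel and cokernel of $\widetilde U-1$ in each degree, which gives the quasi-isomorphism. This argument applies to every enlargement of $Y$.

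It remains to lift $\ell$ to $H^1C(X,\cN_m(Y))$. The terms of $\cK_m$ are flat over $A_m[\Lambda]$, and $Y$ is the linear dual of a module, so they have no higher $\Ext_{A_m[\Lambda]}$ into $Y$. By \eqref{eq:shapiro}, $C(X,\cN_m(Y))$ therefore computes $R\Hom_{S_m}(\cK_m,Y)$. The obstruction to lifting $\ell$ lies in $\Ext^2_{S_m}(H_0(\cK_m),Y)$.

The module $H_0(\cK_m)$ is killed by an ideal $\mathfrak a$ of finite codimension in $A_m[\Lambda]$. So it is the cokernel of a map $(\cV_m/\mathfrak a)^{r_1}\ra(\cV_m/\mathfrak a)^{r_0}$ of Banach spaces, commuting with the compact operators $\widetilde\Psi$. Apply Riesz theory with $g$ the minimal polynomial of $\chi(t)^{-1}$. It shows that $H_0(\cK_m)$ is the sum of a finite dimensional $S_m$-module and a module on which $g(\Psi)$ is invertible. The second summand has no $\Ext$ into $Y$, and a class in $\Ext^2$ of the first vanishes after enlarging $Y$.
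\end{proof}

\section{Universality of \texorpdfstring{$H^{\star}J_P$}{H*JP}}\label{sec:universal}

We begin by effacing $\cF$ to any given order along one component.

\begin{proposition}\label{prop:generic}
Let $X$ be coadmissible, and let $\Sigma\subseteq\widehat T$ be a closed analytic subset that is finite over $\cW$. Let $\fp\subseteq\cO_n$ be the prime of an irreducible component of $\Sigma\cap\Omega_n$, and let $k\geq1$. There is an exact sequence of coadmissible modules $0\ra X''\ra\widetilde X\ra X\ra0$ such that:
\begin{enumerate}
\item the image of $\cF(\widetilde X)(\Omega_n)_\fp$ lies in $\fp^k\cF(X)(\Omega_n)_\fp$;
\item $X''_m=0$ for every $m$ such that $\Sigma$ has no point over $\cW_m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $F=\cF(X)(\Omega_n)$. Suppose first that $\lambda+i\notin\fp$ for all integers $i\geq0$. By Noether normalization and Baire's theorem, there is a closed point $\chi$ of $\operatorname{Sp}\cO_n/\fp$ at which none of these functions vanishes. Let $\theta=\Theta(c^u):F\ra Y^u$. By Proposition \ref{prop:point} and Lemma \ref{lem:family}(1), $\ker\theta$ dies in every finite dimensional quotient of $F$ supported at $\chi$. So $\theta$ is injective after localization at $\chi$, and hence at $\fp$. By the Artin-Rees lemma, there is $k'$ with $\theta^{-1}(\fp^{k'}Y^u_\fp)\subseteq\fp^kF_\fp$.

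Let $\mathcal J$ be the reduced ideal sheaf of $\Sigma$, let $d$ be the height of $\fp$, and put
\[
Y=\mathcal{E}xt^d_{\cO_{\widehat T}}(\cO_{\widehat T}/\mathcal J^{k'},\cO_{\widehat T}).
\]
This coherent sheaf is supported in $\Sigma$. Since $\cO_{n,\fp}$ is regular, $Y(\Omega_n)_\fp$ is the injective hull of the residue field over $\cO_{n,\fp}/\fp^{k'}$. So there are finitely many maps $Y^u\ra Y(\Omega_n)$ whose common kernel at $\fp$ is $\fp^{k'}Y^u_\fp$. By Lemma \ref{lem:family}(2), the images of $c^u$ under these maps are $\cO_n$-linear combinations of finitely many classes $c_1,\dots,c_r\in\Ext^1_{D(G)}(X,\cI(Y))$. Hence
\[
\bigcap_i\ker\Theta(c_i)_\fp\subseteq\fp^kF_\fp .
\]
Let $\widetilde X$ be the extension of $X$ by $\cI(Y)^r$ defined by $(c_i)$. It is coadmissible. Each $c_i$ pulls back to zero on $\widetilde X$, so (1) follows from the naturality of $\Theta$.

For (2), let $w$ represent the nontrivial Weyl element. As $G=I\overline P\cup Iw\overline P$, the $R$-module $\cI(Y)$ is topologically generated by the two spaces $Y$ and $wY$ of Dirac distributions. If $\Sigma$ has no point over $\cW_m$, then $A_m\otimes_{D(T_0)}-$ kills both of them. Therefore $\cI(Y)_m=0$.

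Now suppose that $\lambda+i\in\fp$ for some $i\geq0$. Take $a>i$ and $L=L_a$. The first case applies to $X\otimes L$, with $\Sigma$, $\fp$ and the exhaustion $(\Omega_m)$ all translated by $\mu^a$, and with any exponent $k''$. Let $X^\sharp\ra X\otimes L$ be the resulting surjection. Define $\widetilde X$ as the pullback of $X^\sharp\otimes L^*$ along the unit $X\ra X\otimes L\otimes L^*$. Then $\widetilde X\otimes L\ra X\otimes L$ factors through $X^\sharp$. For $k''$ large, (1) follows from Corollary \ref{cor:AR}(2) and the Artin-Rees lemma. Property (2) holds because $\mu\cW_m=\cW_m$ and $(-)_m$ commutes with $-\otimes L^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only $i=1$ needs attention. Let $X=V'_b$. For a surjection $\widetilde X\ra X$ of coadmissible modules, let $\cG(\widetilde X)\subseteq\cF(X)$ be the image of $\cF(\widetilde X)$. By Proposition \ref{prop:finite}, its support $\Sigma$ is finite over $\cW$.

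Suppose that $\Sigma$ meets $\Omega_n$. Let $\fp$ be the prime of a component of $\Sigma\cap\Omega_n$, and choose $k$ with $\fp^k\cG(\widetilde X)(\Omega_n)_\fp=0$. Applying Proposition \ref{prop:generic} to $\widetilde X$, we get a further surjection for which $\supp\cG\cap\Omega_n$ is strictly smaller. Since $\cO_n$ is Noetherian, it becomes empty after finitely many steps.

For each $m$, the part of $\supp\cF(X)$ over $\cW_m$ lies in some $\Omega_n$. So we obtain a tower of surjections
\[
X\leftarrow X^{(1)}\leftarrow X^{(2)}\leftarrow\cdots
\]
in which $\cG(X^{(m)})$ vanishes over $\cW_m$. The sets $\Sigma$ used after stage $m$ have no point over $\cW_m$. By Proposition \ref{prop:generic}(2), $X^{(l)}_m=X^{(m)}_m$ for all $l\geq m$. Hence the $D(G)$-module
\[
X^{(\infty)}=\varprojlim_lX^{(l)}=\varprojlim_mX^{(m)}_m
\]
is coadmissible, and it surjects onto $X$ because it does so at each level. The sheaf $\cG(X^{(\infty)})$ lies in every $\cG(X^{(m)})$, so it is zero. The dual $W$ of $X^{(\infty)}$ is the required representation.

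Finally let $G$ be any group as in the theorem, and $Z$ the group of points of its connected centre. The map $\widetilde G=SL_2(\qp)\times Z\ra G$ has finite central kernel $\Phi$ and open image $G^+$ of finite index. Restriction to $\widetilde G$ does not change the space $H^1J_P(V)$, since the finite slope part can be computed with a single contracting element \cite[\S3.4]{Lee}. Take an effacement $V\ra W$ for $\widetilde G$. Replacing $W$ by its direct summand $W^\Phi$, we may regard it as a representation of $G^+$. Push out
\[
K[G]\otimes_{K[G^+]}V\ra K[G]\otimes_{K[G^+]}W
\]
along the natural map from its source to $V$. This gives an embedding of $V$ in $\Rep_{\mathrm{ad}}(G)$ which factors $\widetilde G$-equivariantly through $W$, and so kills $H^1J_P(V)$. An effaceable $\delta$-functor is universal \cite[Prop.~2.2.1]{Tohoku}.
\end{proof}

\section{Groups of Semisimple Rank One}\label{sec:rankone}

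In this section $\mathbb G$ has semisimple $\qp$-rank one, and $\Lambda$ is as in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
The group $G$ acts transitively on the edges of its Bruhat-Tits tree. Subdivide the tree if there are inversions. Then a segment is a fundamental domain, so $G=G_0*_{G_2}G_1$, where $G_0$, $G_1$ are the stabilizers of its vertices and $G_2$ that of its edge \cite[I.4.1]{Trees}. These subgroups are open, contain $\Lambda$, and are compact modulo $\Lambda$. Fix a compact open subgroup $H\subseteq G_2$.

Let $V$ be $\Lambda$-finite and strongly admissible. Let $X=V'_b$, and let $A$ be the image of $K[\Lambda]$ in $\End(X)$. Put $\mathcal R_i=D(G_i)\otimes_{K[\Lambda]}A$. Then $\mathcal R_0$ and $\mathcal R_1$ are finite free over $\mathcal R_2$, which is finite free over $D(H)$. Since $X$ is finitely generated over $D(H)$, there are surjections $\phi_i:F_i\ra X$ from finite free $\mathcal R_i$-modules, $i=0,1$. We choose them so that $F_0$ and $F_1$ have the same rank over $\mathcal R_2$, and we identify both with a single free $\mathcal R_2$-module $F$.

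Choose $\alpha,\beta\in\End_{\mathcal R_2}(F)$ with $\phi_1\alpha=\phi_0$ and $\phi_0\beta=\phi_1$. As in Schanuel's lemma,
\[
(\phi_0,0)\begin{pmatrix}1&\beta\\0&1\end{pmatrix}=(\phi_0,\phi_1)=(0,\phi_1)\begin{pmatrix}1&0\\\alpha&1\end{pmatrix}.
\]
So the $G_0$-equivariant surjection $(\phi_0,0):F_0^2\ra X$ and the $G_1$-equivariant surjection $(0,\phi_1):F_1^2\ra X$ are isomorphic over $\mathcal R_2$. They glue to a $G$-equivariant surjection $\widetilde X\ra X$, where $\widetilde X$ is finite free over $D(H)$ and $G$ acts by continuous automorphisms.

The dual $W$ of $\widetilde X$ is isomorphic to $C^{\la}(H,K)^r$ as an $H$-representation. It is therefore a strongly admissible locally analytic $G$-representation. It is $\Lambda$-finite and contains $V$ as a closed subrepresentation. Compute $H^\star J_P(W)$ with good analytic open subgroups contained in $H$. The modules whose projective resolutions are taken in \cite[\S3.2]{Lee} are then already free, so $H^iJ_P(W)=0$ for $i>0$.

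For (1), suppose that $X$ has a resolution by finite free $D(H)$-modules. Then so does the kernel of any surjection onto $X$ from a finite free module. So every embedding of $V$ into a representation like $W$ has its cokernel in the category, and the proof of \cite[Prop.~2.2.1]{Tohoku} applies.

For (2), the functor $\Pi\mapsto\Pi^{\la}$ is exact \cite[Thm.~7.1]{ST_dist}, so we do have a $\delta$-functor. Repeat the construction with $X=\Pi'$ and with algebras of compactly supported measures in place of distribution algebras. It embeds $\Pi$ in a $\Lambda$-finite Banach representation of $G$ whose restriction to $H$ is $C(H,K)^r$. Its locally analytic vectors are $C^{\la}(H,K)^r$, so the $\delta$-functor is effaceable.
\end{proof}

\begin{remark}
Neither proof extends to higher rank as it stands. The gluing above uses that the building is a tree. The proof of Theorem \ref{thm:main} uses that the only higher cohomology is in the top degree $\dim N=1$, where it is dual to a space of invariants. Whether $H^\star J_P$ is universal on $\Rep_{\mathrm{ad}}(GL_3(\qp))$ is left open.
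\end{remark}

\end{document}
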